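\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\ot{\otimes}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\APL{A_{PL}}
\newcommand\B{\mathscr B}
\newcommand\A{\mathscr A}
\newcommand\colim{\operatorname*{colim}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title{Homotopy comonoids that are not bar constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected commutative differential graded algebra over $\Q$ with finite-dimensional cohomology. We prove that $A$ is the model of a space if its cohomology vanishes above degree $2$. In every dimension $n\geq 3$ we construct such an algebra, satisfying Poincar\'e duality, that is the model of no space and the dual of no cocommutative differential graded coalgebra. In particular it is not the cochain algebra of a differential graded Lie algebra.

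We also construct a coherent cogroup structure on a simply connected finite complex that does not come from a suspension. Thus the realization theorems of Quillen and Sullivan, and the desuspension theorem of Hopkins and Klein--Schw\"anzl--Vogt, all fail when their connectivity hypothesis is lowered by one.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{FH}, Farjoun and Hess defined homotopy-normal maps of monoids and homotopy-conormal maps of comonoids, in any monoidal category with bar and cobar constructions that are inverse to each other up to weak equivalence. They worked out the cases of simplicial sets and of associative chain algebras, and asked whether the theory extends to other Koszul operads and to other categories.

One question precedes any such extension. A conormality structure on a map $C'\to C$ includes an equivalence between $C'$ and the bar construction of a monoid, so even the identity of $C'$ can be conormal only if $C'$ is a bar construction. \emph{Which homotopy comonoids are bar constructions?} For the Lie operad and for pointed spaces, this question is much older than \cite{FH}, and the classical answers stop one step short of the natural connectivity. We show here that, in both settings, that last step cannot be taken.

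\subsection*{The motivating example}
By Kan's theorem every connected space is the bar construction of a simplicial group. The associative case is similar: an augmented cochain algebra over a field $\Bbbk$, with $H^0=\Bbbk$ and with cohomology of finite type, is equivalent to the dual of a bar construction \cite[\S3.1]{Lurie}. Neither statement requires simple connectivity. It is natural to expect the same of their Lie-theoretic and Eckmann--Hilton counterparts.

\subsection*{Chain complexes}
The bar construction of a differential graded Lie algebra is its Chevalley--Eilenberg coalgebra. Let $A$ be a connected commutative differential graded algebra (cdga) over $\Q$, with cohomology of finite type. If $H^1(A)=0$, then by Quillen \cite{Quillen} and Sullivan \cite{Sullivan} the algebra $A$ is equivalent both to the dual of such a coalgebra and to the algebra $\APL(X)$ of polynomial forms on a space.

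When $H^1(A)\neq0$, the spatial realization of the minimal model of $A$ can have the wrong cohomology \cite{IM-Q}. This leaves the realization problem open, since some other space might do. We solve it as follows (Corollary \ref{cor:nonreal} and Proposition \ref{prop:dim2}).

\begin{thmA}
\begin{enumerate}
\item Every connected cdga over $\Q$ whose cohomology is finite dimensional and vanishes above degree $2$ is equivalent to $\APL(X)$ for some space $X$.
\item For every $n\geq3$ there is a connected cdga $A$ over $\Q$, whose cohomology has total dimension $10$ and satisfies Poincar\'e duality in dimension $n$, with the following property. For every field $\Bbbk$ of characteristic zero, $A\ot\Bbbk$ is equivalent neither to $\APL(X;\Bbbk)$ for a space $X$, nor to the dual of a cocommutative differential graded coalgebra over $\Bbbk$. If $n\geq6$, one can arrange that $\dim H^1(A)=1$.
\end{enumerate}
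\end{thmA}

In part (2) no finiteness, nilpotence or boundedness is assumed of the space or of the coalgebra. It follows that the dual of $A$ is a connected $E_\infty$-coalgebra, with finite-dimensional homology, that is not the bar construction of any Lie algebra and cannot even be made strictly cocommutative.

\subsection*{Pointed spaces}
Give the category of pointed spaces the wedge as monoidal product. Every space is then a monoid, the bar construction is the suspension, and the Nomura--Puppe sequence of \cite{FH} becomes the usual cofibration sequence. The homotopy comonoids are the coherent cogroups (Definition \ref{defn:cogroup}). Hopkins \cite{Hopkins} announced, and Klein, Schw\"anzl and Vogt \cite{KSV} proved, that every $2$-connected cogroup is a suspension. The exact dual of the recognition principle for loop spaces would extend this to simply connected cogroups. It is false (Proposition \ref{prop:cogroup}).

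\begin{thmB}
There is a coherent cogroup, whose underlying space is a simply connected finite complex of dimension $7$, that is not equivalent as a cogroup to the suspension of any space.
\end{thmB}

\subsection*{Twisted triple products}
Both theorems come from one obstruction. A class in $H^1(A)$ determines a local system of power series in one variable $\sigma$. Take three cohomology classes with these coefficients, in variables $\sigma_1,\sigma_2,\sigma_3$. Along the plane $\sigma_1+\sigma_2+\sigma_3=0$ their product is untwisted, so it can be evaluated on an ordinary homology class. The result is a power series in two variables.

In a space or a strict coalgebra, the iterated diagonal of a cycle is a finite sum, so this series is a finite sum of products $f(\sigma_1)g(\sigma_2)h(\sigma_3)$. A dimension count shows that there are series not of this form. On the other hand, we show that every nonzero series occurs in a cdga with $10$-dimensional cohomology. Since all polynomials are finite sums of products, no finite part of the series reveals the obstruction.

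\subsection*{Perspectives}
We do not settle the following questions.
\begin{description}
\item[Realization] Is there a complete set of finiteness conditions characterizing the models of spaces among cdgas with finite-dimensional cohomology?
\item[Strict coalgebras] The same obstruction vanishes for spaces and for strict coalgebras. Is $\APL(X)$ always equivalent to the dual of a cocommutative differential graded coalgebra?
\item[Underlying spaces] Theorem B concerns the cogroup structure. Is the underlying space of a simply connected finite cogroup always a suspension?
\end{description}

\subsection*{Related work}
Sullivan's theory for non-nilpotent spaces is developed in \cite{BG} and \cite{FHT}. Ivanov and Mikhailov \cite{IM-Q} proved that the rational completion of $S^1\vee S^1$, which is the spatial realization of its minimal model, has uncountable second homology. The algebra there is of course the model of a space, whereas Theorem A excludes all spaces at once. The idea of comparing power series in several variables with finite sums of products of series in one variable comes from the work of Bousfield \cite{Bousfield} and of Ivanov and Mikhailov \cite{IM-p,IM-Q} on the second homology of completions. The device of adjoining solutions to commutator equations, used for Theorem A(1), also goes back to \cite{Bousfield}.

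Heuts \cite{Heuts} determined the subcategories on which operadic bar and cobar constructions are inverse equivalences. Our question is a different one, namely whether a given $E_\infty$-coalgebra is a bar construction at all. Blomquist and Harper \cite{BH} extended the desuspension theorem to iterated suspensions, again under a connectivity hypothesis. In the dual setting of loop spaces, Prezma \cite{Prezma} characterized homotopy-normal maps with no such hypothesis. To the best of our knowledge, neither of the two borderline cases treated here had been decided before.

\subsection*{Notation and conventions}
\begin{itemize}
\item The letter $\Bbbk$ denotes a field of characteristic zero.
\item A cdga is unital and $\Z$-graded, with differential $d$ of degree $1$. It is \emph{connected} if it is non-negatively graded and $H^0$ is the ground field. Two cdgas are \emph{equivalent} if they are joined by a zigzag of quasi-isomorphisms.
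\item A space is replaced by its singular complex when $\APL$ is applied to it. The facts that we need about $\APL$ are collected in Appendix \ref{app}.
\item The triple $(i,j,k)$ always runs over the cyclic permutations of $(1,2,3)$.
\end{itemize}

\section{Tame and wild algebras}

In this section we define the obstruction and show that it vanishes for coalgebras and for spaces.

\subsection{Power series of finite rank}

\begin{defn}
Let $R_\Bbbk=\Bbbk[[\sigma_1,\sigma_2,\sigma_3]]/(\sigma_1+\sigma_2+\sigma_3)$. An element of $R_\Bbbk$ has \emph{rank at most $r$} if it is the class of a series
\[
\sum_{l=1}^r f_l(\sigma_1)\,g_l(\sigma_2)\,h_l(\sigma_3),\qquad f_l,g_l,h_l\in\Bbbk[[\sigma]].
\]
It is \emph{wild} if there is no such $r$.
\end{defn}

Put $s_i=e^{\sigma_i}-1$, so that $R_\Bbbk=\Bbbk[[s_2,s_3]]$.

\begin{lem}\label{lem:wild}
There is a series $\vp\in\Z[[s_2,s_3]]$ that is wild in $R_\Bbbk$ for every $\Bbbk$.
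\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $R_\Bbbk$. The monomials in $s_2,s_3$ identify $R_\Bbbk/\mathfrak m^m$ with an affine space of dimension $m(m+1)/2$. The class modulo $\mathfrak m^m$ of an element of rank at most $r$ depends only on the first $m$ coefficients of each of $f_l,g_l,h_l$. It therefore lies in the image of a polynomial map, defined over $\Q$ and independent of $\Bbbk$, from an affine space of dimension $3rm$. The Zariski closure $Z_{r,m}$ of this image is defined over $\Q$ and has dimension at most $3rm$.

Set $m_0=0$, and suppose that integer coefficients of $\vp$ have been chosen in degrees less than $m_{r-1}$. For $m_r$ large, the classes modulo $\mathfrak m^{m_r}$ with these initial coefficients form an affine subspace of dimension greater than $3rm_r$. Its integer points are Zariski dense in it, so one of them lies outside $Z_{r,m_r}$. Use this point to define $\vp$ in degrees less than $m_r$. The resulting series does not have rank at most $r$, for any $r$.
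\end{proof}

\subsection{Twisted triple products}

Let $A$ be a cdga over $\Bbbk$, and let $\theta\in A^1$ be a cocycle. If $S$ is a finite-dimensional commutative $\Bbbk$-algebra and $\nu\in S$ is nilpotent, let
\[
A(S,\nu)=(A\ot S,\ d-\nu\theta).
\]
This is a complex because $\theta^2=0$. Since $A$ is commutative, its multiplication gives chain maps
\[
A(S,\nu)\ot A(S',\nu')\to A(S\ot S',\nu+\nu').
\]
We write
\[
H^*_\theta(A)=\lim_m H^*\big(A(\Bbbk[\sigma]/\sigma^m,\sigma)\big).
\]

\begin{defn}\label{defn:triple}
Let $\alpha_i\in H^{p_i}_\theta(A)$ for $i=1,2,3$, and let $n=p_1+p_2+p_3$. Suppose that $H^n(A)$ is finite dimensional, and let $z:H^n(A)\to\Bbbk$ be linear. Write $\alpha_i$ in the variable $\sigma_i$, multiply, and reduce modulo $\sigma_1+\sigma_2+\sigma_3$. For each $m$ this gives an element of
\[
H^n(A)\ot R_\Bbbk/(\sigma_1^m,\sigma_2^m,\sigma_3^m).
\]
Applying $z$ and passing to the limit gives the \emph{twisted triple product}
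\[
\langle\alpha_1\alpha_2\alpha_3,z\rangle\in R_\Bbbk .
\]
The algebra $A$ is \emph{wild} if one of its twisted triple products is wild, and \emph{tame} otherwise.
\end{defn}

\begin{lem}\label{lem:inv}
Equivalent cdgas have the same set of twisted triple products.
\end{lem}

\begin{proof}
If $\theta'=\theta+dh$, then multiplication by $e^{\sigma h}$ is an isomorphism from the complex defined by $\theta$ to the complex defined by $\theta'$. It does not change triple products, since $e^{(\sigma_1+\sigma_2+\sigma_3)h}$ reduces to $1$. The set of triple products associated to $\theta$ thus depends only on its cohomology class.

Now let $f:A\to A'$ be a quasi-isomorphism. Filtering by powers of $\sigma$ shows that $f$ induces an isomorphism $H^*_\theta(A)\cong H^*_{f(\theta)}(A')$, and this is compatible with products. Every class in $H^1(A')$ is represented by some $f(\theta)$, and the lemma follows.
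\end{proof}

\subsection{Examples}

\subsubsection{Coalgebras}

\begin{prop}\label{prop:coalg}
If $C$ is a cocommutative differential graded coalgebra over $\Bbbk$, then $A=\Hom(C,\Bbbk)$ is tame.
\end{prop}

\begin{proof}
We use the notation of Definition \ref{defn:triple}. The complexes $A\ot\Bbbk[\sigma]/\sigma^m$ form a tower of surjections with limit $\Hom(C,\Bbbk[[\sigma]])$. By the Milnor exact sequence, $\alpha_i$ is represented by a twisted cocycle $a_i:C_{p_i}\to\Bbbk[[\sigma]]$. Since $H^n(A)$ is finite dimensional, $z$ is evaluation on a cycle $\zeta\in C_n$. The iterated diagonal of $\zeta$ is a finite sum $\sum_l\zeta_l'\ot\zeta_l''\ot\zeta_l'''$, and
\[
\langle\alpha_1\alpha_2\alpha_3,z\rangle=\sum_l\pm\, a_1(\zeta'_l)(\sigma_1)\cdot a_2(\zeta''_l)(\sigma_2)\cdot a_3(\zeta'''_l)(\sigma_3).\qedhere
\]
\end{proof}

\subsubsection{Spaces}

\begin{prop}\label{prop:space}
If $X$ is any space, then $\APL(X;\Bbbk)$ is tame.
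\end{prop}

\begin{proof}
By Lemma \ref{lem:derham}, the triple product can be computed in singular cochains with local coefficients. As in the previous proof, $\alpha_i$ is represented by a cocycle $a_i$ with values in a local system with stalk $\Bbbk[[\sigma]]$, and $z$ is evaluation on a singular cycle.

By the Alexander--Whitney formula, the value of $a_1\cup a_2\cup a_3$ on a simplex is the product of the values of the $a_i$ on three of its faces, each transported to the initial vertex. It is therefore of the form $f(\sigma_1)g(\sigma_2)h(\sigma_3)$. A cycle involves only finitely many simplices.
\end{proof}

\section{Realization of commutative algebras}

We now prove Theorem A, beginning with its negative half.

\subsection{A class of wild algebras}

\begin{prop}\label{prop:algebra}
Let $p_1,p_2,p_3$ be positive integers with sum $n$, and let $\vp\in R_\Q$ be nonzero. There is a connected cdga $A$ over $\Q$ such that
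\begin{enumerate}
\item $H^*(A)$ satisfies Poincar\'e duality and has a basis of ten elements, of degrees $0$, $1$, $p_i$, $n-p_i$, $n-1$ and $n$, where $i=1,2,3$; and
\item $\vp$ is a twisted triple product of $A$.
\end{enumerate}
\end{prop}

\begin{cor}\label{cor:nonreal}
Theorem A(2) holds.
\end{cor}

\begin{proof}
Take $\vp$ as in Lemma \ref{lem:wild}, with all $p_i\geq2$ if $n\geq6$. Then $A\ot\Bbbk$ is wild for every $\Bbbk$. Apply Lemma \ref{lem:inv} and Propositions \ref{prop:coalg} and \ref{prop:space}.
\end{proof}

The construction of $A$ uses the following linear algebra. Let $I$ be the rational vector space with basis $e_0,e_1,\dots$. Define $D:I\to I$ by $De_m=e_{m-1}$ and $De_0=0$, and let $\ve:I\to\Q$ be the coefficient of $e_0$. Let $I_1,I_2,I_3$ be copies of $I$, and let $D$ act on their tensor products as a derivation.

Identify the dual of $I_1\ot I_2\ot I_3$ with $\Q[[\sigma_1,\sigma_2,\sigma_3]]$, so that $\sigma_1^a\sigma_2^b\sigma_3^c$ is dual to $e_a\ot e_b\ot e_c$. The transpose of $D$ is then multiplication by $\sigma_+=\sigma_1+\sigma_2+\sigma_3$. A series $\Psi$ determines a linear map
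\[
\Psi^\sharp:I_1\ot I_2\ot I_3\to I,\qquad \Psi^\sharp(y)=\sum_{m\geq0}\Psi(D^my)\,e_m,
\]
the sum being finite. It satisfies
\[
\ve\,\Psi^\sharp=\Psi\qquad\text{and}\qquad D\Psi^\sharp=\Psi^\sharp D=(\sigma_+\Psi)^\sharp .
\]
We use the same notation for two variables.

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Choose a series $\Phi$ representing $\vp$, and for each $i$ write
\[
\Phi=\Phi_i+\sigma_+\Psi_i,\qquad \Phi_i\in\Q[[\sigma_j,\sigma_k]].
\]
Let $K_i$ be the kernel of $\Phi_i^\sharp:I_j\ot I_k\to I$. This map is onto, because a proper $D$-invariant subspace of $I$ is killed by a power of $D$, whereas $(\sigma_j+\sigma_k)^m\Phi_i\neq0$ for all $m$. The subspace $I_i\ot K_i$ is $D$-invariant and is annihilated by $\Phi_i$, regarded as a series in three variables. Hence
\begin{equation}\label{eq:leibniz}
\Phi^\sharp=D\Psi_i^\sharp\qquad\text{on }I_i\ot K_i .
\end{equation}

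\emph{The algebra.} We first define a cdga $(B,d_B)$ that is a sum of complexes $B_W$, indexed by the subsets $W$ of $\{1,2,3\}$. In degree $0$ put $B_\emptyset=\Q$ and $B_i=I_i$. In degrees $-1$ and $0$ put
\[
B_{jk}=\big(K_i\hookrightarrow I_j\ot I_k\big),\qquad B_{123}=\big(I\xrightarrow{\ D\ }I\big).
\]
The summand $B_\emptyset$ contains the unit, and $B_WB_{W'}=0$ if $W$ meets $W'$. The remaining products are determined by commutativity and by the maps
\[
B_j\ot B_k\xrightarrow{\ =\ }B^0_{jk},\qquad
B_i\ot B^0_{jk}\xrightarrow{\ \Phi^\sharp\ }B^0_{123},\qquad
B_i\ot B^{-1}_{jk}\xrightarrow{\ \Psi_i^\sharp\ }B^{-1}_{123}.
\]
Associativity needs to be checked only on $B_1\ot B_2\ot B_3$, where every bracketing gives $\Phi^\sharp$. The Leibniz rule is \eqref{eq:leibniz}. The operator $D$, taken to be zero on $B_\emptyset$, is a derivation of $B$ commuting with $d_B$.

Let $A'=B\oplus\theta B$ be the result of adjoining an exterior generator $\theta$ of degree $1$, with differential $d=d_B+\theta D$. This is again a cdga, with summands $A'_W=B_W\oplus\theta B_W$.

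To adjust the degrees, let $E$ be the graded commutative algebra on generators $\xi_i$ of degree $p_i$, subject to $\xi_i^2=0$, with zero differential. Put $\xi_W=\prod_{i\in W}\xi_i$ and
\[
A=\bigoplus_W A'_W\ot\xi_W\ \subset\ A'\ot E .
\]
This is a non-negatively graded sub-cdga, and $A^0=\Q$.

\emph{Its cohomology.} The complexes $B_i$ and $B_{jk}$ have cohomology $I$ in degree $0$, on which $D$ is onto with one-dimensional kernel. The complexes $B_\emptyset$ and $B_{123}$ have cohomology $\Q$, in degrees $0$ and $-1$ respectively, on which $D$ is zero. Since $A'_W$ is the fibre of $D$ on $B_W$, the cohomology of $A$ has a basis in the stated degrees.

For $u\in B^0_{123}$ and $v\in B^{-1}_{123}$, set
\[
z\big((u+\theta v)\ot\xi_{123}\big)=\ve(u)-\ve(v),
\]
and let $z$ vanish on the other summands of $A^n$. The differential of $w\in B^{-1}_{123}$ is $Dw+\theta Dw$, so $z$ vanishes on coboundaries.

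To check duality we may suppress the $\xi_W$, which affect only signs. The product of $\theta$ with the cocycle $e_0\in B^{-1}_{123}$ has $z$-value $-1$. Next choose $y\in I_j\ot I_k$ with $\Phi_i^\sharp(y)=e_0$, and let $\kappa$ be $Dy$, regarded as an element of $K_i=B^{-1}_{jk}$. Then $y+\theta\kappa$ is a cocycle, and its product with $e_0\in B_i$ has $z$-value
\[
\Phi(e_0\ot y)-\Psi_i(e_0\ot Dy)=(\Phi-\sigma_+\Psi_i)(e_0\ot y)=\Phi_i(y)=1 .
\]
Classes indexed by non-complementary subsets pair to zero, so (1) follows.

\emph{The triple product.} The series $a_i=\sum_m\sigma^me_m\ot\xi_i$, with $e_m\in B_i$, satisfies $da_i=\sigma\theta a_i$. It therefore defines a class $\alpha_i\in H^{p_i}_\theta(A)$. Finally,
\[
z\big(a_1(\sigma_1)\,a_2(\sigma_2)\,a_3(\sigma_3)\big)=\sum_{a,b,c}\Phi(e_a\ot e_b\ot e_c)\,\sigma_1^a\sigma_2^b\sigma_3^c=\Phi ,
\]
so that $\langle\alpha_1\alpha_2\alpha_3,z\rangle=\vp$.
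\end{proof}

\subsection{Algebras of dimension at most two}

The bound $n\geq3$ in Theorem A(2) cannot be improved.

\begin{prop}\label{prop:dim2}
Let $A$ be a connected cdga over $\Q$ whose cohomology is finite dimensional and vanishes above degree $2$. Then $A$ is equivalent to $\APL(X)$ for a $2$-complex $X$, in general infinite.
\end{prop}

We need the following fact about the completion $\widehat F=\lim_m(F/\gamma_mF)\ot\Q$ of the free group $F$ on generators $x_1,\dots,x_g$, where $\gamma_m$ denotes the lower central series.

\begin{lem}\label{lem:eqn}
Every $y\in\widehat F$ satisfies an equation
\[
y^m=w\,[x_1,y_1]\cdots[x_g,y_g]
\]
with $m\geq1$, $w\in F$ and $y_1,\dots,y_g\in\widehat F$.
\end{lem}

\begin{proof}
Choose $m$ and $w$ so that $w^{-1}y^m$ has trivial image in $(F/\gamma_2F)\ot\Q$. We find the $y_l$ by successive approximation, starting from $y_l=1$. Multiplying each $y_l$ by an element $v_l$ of weight $q$ changes $\prod_l[x_l,y_l]$ by $\prod_l[x_l,v_l]$, modulo elements of weight $q+2$. Every element of weight $q+1$ in the free Lie algebra has the form $\sum_l[x_l,v_l]$. An error of weight $q+1$ can therefore be removed, and the process converges.
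\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim2}]
Let $M$ be the minimal model of $A$, and let $H\subset M^1$ be the space of cocycles. A linear projection $M^1\to H$ defines a map of cdgas $M\to\Q\oplus H$ that vanishes above degree $1$. Its target is a model of a wedge $K$ of $g=\dim H$ circles. Factor this map as
\[
M\hookrightarrow M'=M\ot\Lambda U\xrightarrow{\ \sim\ }\Q\oplus H,
\]
where $M'$ is a relative Sullivan algebra with $U$ in positive degrees.

By the long exact sequence, the cohomology of $M'/M$ is concentrated in degree $1$. There it is a subspace $H'\subset U^1$ isomorphic to $H^2(A)$. Choose a projection $U^1\to H'$ and extend it to a surjection of cdgas
\[
e:M'\to\Q\oplus H'
\]
that vanishes on $M^1$ and above degree $1$. The induced map $M'/M\to H'$ is a quasi-isomorphism. Hence $M$ is equivalent to the homotopy pullback of $M'\xrightarrow{e}\Q\oplus H'\leftarrow\Q$.

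Let $L$ be a wedge of $\dim H'$ circles, and choose an augmented quasi-isomorphism $\Q\oplus H'\to\APL(L)$. Its composite with $e$ is adjoint to a pointed map $\lambda:L\to\langle M'\rangle$ into the spatial realization of $M'$. In the same way, the quasi-isomorphism $M'\to\Q\oplus H\to\APL(K)$ is adjoint to a map $K\to\langle M'\rangle$. This map is the rational completion of $K$, so it identifies $\pi_1\langle M'\rangle$ with $\widehat F$; see \cite[\S12]{BG} and \cite[IV.5]{BK}.

Form a complex $K'$ by attaching to $K$ a loop for each $y\in\widehat F$, and then, for each $y$, a $2$-cell imposing one equation as in Lemma \ref{lem:eqn}. In the cellular complex of $(K',K)$ the boundary of this cell is $m$ times the loop $y$. Thus $K\to K'$ is a rational homology equivalence.

The map $K\to\langle M'\rangle$ extends to $K'$, sending the loop $y$ to the class $y$. The extension is onto on $\pi_1$, and its adjoint $M'\to\APL(K')$ is a quasi-isomorphism. Therefore $\lambda$ lifts, up to pointed homotopy, to a cellular map $L\to K'$. Let $X$ be the mapping cone of this lift. Then $\APL(X)$ is the homotopy pullback of $\APL(K')\to\APL(L)\leftarrow\Q$, and this diagram is equivalent to $M'\xrightarrow{e}\Q\oplus H'\leftarrow\Q$.
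\end{proof}

\section{Desuspension of cogroups}

In this section we construct a wild algebra from a tower of finite complexes. After one suspension the tower converges, and its limit is the cogroup of Theorem B.

\subsection{Definitions and statement}

\begin{defn}\label{defn:cogroup}
A simply connected \emph{coherent cogroup} is a cosimplicial pointed space $Y^\bullet$ such that
\begin{itemize}
\item $Y^0$ is weakly contractible and $Y^1$ is simply connected; and
\item for each $q\geq2$, the edges $\{l-1,l\}$ of $[q]=\{0,\dots,q\}$ induce a weak equivalence to $Y^q$ from the homotopy pushout $Y^1\cup_{Y^0}\dots\cup_{Y^0}Y^1$ of $q$ copies of $Y^1$.
\end{itemize}
The \emph{underlying space} is $Y^1$. An \emph{equivalence} is a zigzag of levelwise weak equivalences.
\end{defn}

No condition on inverses is needed, since the shear map of $Y^1\vee Y^1$ is a homology isomorphism of simply connected spaces. A levelwise homotopy pushout of cogroups is again a cogroup.

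\begin{ex}
For a pointed space $X$, let $\B^qX$ be the join of $X$ with the discrete set $[q]$. This is a union of $q+1$ cones on $X$, and is equivalent to a wedge of $q$ copies of $\Sigma X$. When $X$ is connected, $\B^\bullet X$ is a simply connected cogroup, the \emph{suspension} of $X$. The functor $\B^\bullet$ preserves homotopy pushouts.
\end{ex}

\begin{prop}\label{prop:cogroup}
There is a coherent cogroup $Y^\bullet$, whose underlying space is equivalent to a simply connected finite complex of dimension $7$, that is not equivalent to $\B^\bullet X$ for any pointed space $X$.
\end{prop}

The geometric input is isolated in the next lemma. Let $K=S^1\vee S^2\vee S^2\vee S^2$, and let $V$ be the boundary connected sum of $S^1\times D^5$ and three copies of $S^2\times D^4$. Thus $V$ is an oriented $6$-manifold with boundary, homotopy equivalent to $K$.

\begin{lem}\label{lem:tower}
There are a tower of spaces $\cdots\to X_2\to X_1$ under $K$ and compatible pointed maps $f_m:\partial V\to X_m$ with the following properties.
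\begin{enumerate}
\item Up to homotopy, $X_m$ is obtained from $K$ by attaching $3$-cells, and the map $H_3(X_{m+1},K;\Z)\to H_3(X_m,K;\Z)$ is zero.
\item If $T_m=X_m\cup_{f_m}V$, then the cdga $\colim_m\APL(T_m)$ is wild.
\end{enumerate}
\end{lem}

\subsection{A tower of finite complexes}

\begin{proof}[Proof of Lemma \ref{lem:tower}]
\emph{The tower.} Let $t$ generate $\pi_1K$, put $s=t-1$, and let $x_1,x_2,x_3\in\pi_2K$ be the three spheres. Let $X_m$ be obtained from $K$ by attaching $3$-cells along $s^mx_1$, $s^mx_2$ and $s^mx_3$.

Write $\Lambda_m=\Z[s]/s^m$. The universal cover $\widetilde X_m$ has reduced homology $\Lambda_m^3$, concentrated in degree $2$, so it is equivalent to a wedge of $2$-spheres. The identity of $K$ extends to a map $X_{m+1}\to X_m$. On the $3$-dimensional cellular chains of the universal covers this map is multiplication by $s$, which proves (1). The map $\widetilde X_{m+1}\to\widetilde X_m$ is a split surjection on $H_2$. It therefore has a homotopy section and is onto on all homotopy groups.

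\emph{An identity among Whitehead products.} Define an additive map $J_i:\Z[[s_1,s_2,s_3]]\to\pi_4X_m$ by
\[
J_i(s_i^as_j^bs_k^c)=\big[s^ax_i,[s^bx_j,s^cx_k]\big].
\]
Only the finitely many monomials with $a,b,c<m$ contribute. The Jacobi identity for classes of degree $2$ \cite[X.7]{Whitehead} says that $J_1+J_2+J_3=0$. The action of $t$ preserves Whitehead products, so if $\Delta=(1+s_1)(1+s_2)(1+s_3)-1$, then
\[
J_i(\Delta\Psi)=(t-1)J_i(\Psi).
\]

Let $\vp\in\Z[[s_2,s_3]]$ be as in Lemma \ref{lem:wild}. The equation $\Delta=0$ can be solved for any one of the variables, so we can write
\[
\vp=\Phi_i+\Delta\Psi_i,\qquad \Phi_i\in\Z[[s_j,s_k]],\quad\Psi_i\in\Z[[s_1,s_2,s_3]],
\]
with $\Phi_1=\vp$. Let $u_i\in\pi_3X_m$ be obtained from $\Phi_i$ by replacing each monomial $s_j^bs_k^c$ by $[s^bx_j,s^cx_k]$, and put $u_0=\sum_iJ_i(\Psi_i)\in\pi_4X_m$. These classes are compatible as $m$ varies. Since $[x_i,u_i]=J_i(\Phi_i)$, we have
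\begin{equation}\label{eq:identity}
(t-1)u_0+\sum_{i=1}^3[x_i,u_i]=\sum_{i=1}^3J_i(\Delta\Psi_i+\Phi_i)=\sum_{i=1}^3J_i(\vp)=0 .
\end{equation}

\emph{The maps $f_m$.} The manifold $\partial V$ is the connected sum of $S^1\times S^4$ and three copies of $S^2\times S^3$. Its $4$-skeleton is a wedge of spheres $t$, $y_0$, $x_i$, $y_i$, of dimensions $1$, $4$, $2$, $3$ respectively. For $i=1,2,3$ the sphere $y_i$ bounds a disc $D_i\subset V$ that meets the $i$-th core $2$-sphere once and misses the others. With suitable orientations and base paths, the $5$-cell is attached along
\[
(t-1)y_0+\sum_{i=1}^3[x_i,y_i].
\]
By \eqref{eq:identity}, there is a map $f_m:\partial V\to X_m$ sending $t$ to $t$, $x_i$ to $x_i$, and $y_l$ to $u_l$ for $0\leq l\leq3$.

The composite of $f_{m+1}$ with $X_{m+1}\to X_m$ agrees with $f_m$ on the $4$-skeleton, up to homotopy. The remaining difference lies in $\pi_5X_m$. Since $\pi_5X_{m+1}\to\pi_5X_m$ is onto, we can remove it by altering $f_{m+1}$ on the top cell. We do so inductively. After replacing the tower by an equivalent tower of fibrations, we may assume that the $f_m$ are strictly compatible.

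\emph{The triple product.} Up to homotopy, $T_m$ is obtained from $X_m$ by attaching cells of dimensions $4$, $5$ and $6$. Thus $\pi_1T_m=\Z$ and $\pi_2T_m=\Lambda_m^3$. Moreover
\[
H_6(T_m)\cong H_6(T_m,X_m)\cong H_6(V,\partial V)\cong\Z .
\]
The orientation of $V$ gives compatible generators $z$ of these groups. In particular, the algebra $A=\colim_m\APL(T_m)$ has $H^6(A)=\Q$.

The group $\Z$ has cohomological dimension one, so
\[
H^2(T_m;\Lambda_m)=\Hom_{\Z[t^{\pm1}]}(\pi_2T_m,\Lambda_m).
\]
Let $\alpha_i$ be the class given by the $i$-th coordinate. These classes are compatible as $m$ varies. We claim that
\begin{equation}\label{eq:product}
\langle\alpha_1\cup\alpha_2\cup\alpha_3,z\rangle=\pm\vp\qquad\text{in }\Lambda_m^{\ot3}/(\Delta),
\end{equation}
with a sign independent of $m$.

Put $P=\Lambda_m\ot\Lambda_m$, with the diagonal action of $t$. Since $X_m$ has dimension $3$ up to homotopy, $\alpha_2\cup\alpha_3$ lifts to a class
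\[
\gamma\in H^4(T_m,X_m;P)\cong H^4(V,\partial V;P).
\]
Its Lefschetz dual in $H_2(V;P)$ is $\sum_i\pm\gamma(D_i)\,x_i$. The class $\alpha_1$ takes the value $1$ on $x_1$ and vanishes on $x_2$ and $x_3$. The left side of \eqref{eq:product} is therefore $\pm1\ot\gamma(D_1)$.

To compute $\gamma(D_1)$, pull back along the map $\widetilde X_m\cup_{u_1}e^4\to T_m$ determined by $D_1$. Its source is simply connected, so the coefficients become constant, and $\gamma(D_1)$ is the value of $\alpha_2\cup\alpha_3$ on the $4$-cell. For a $4$-cell attached to a wedge of $2$-spheres, this value is additive in the attaching map. On a Whitehead product $[v,w]$ it is, up to a universal sign,
\[
\alpha_2(v)\ot\alpha_3(w)+\alpha_2(w)\ot\alpha_3(v).
\]
It thus takes $[s^bx_2,s^cx_3]$ to $\pm s^b\ot s^c$, and $u_1$ to $\pm\Phi_1=\pm\vp$. This proves \eqref{eq:product}.

Finally, identify $\Lambda_m\ot\Q$ with $\Q[\sigma]/\sigma^m$ by setting $t=e^\sigma$. By Lemma \ref{lem:derham}, this local system is the one defined by a suitable closed $1$-form $\theta$ on $T_1$, pulled back to $T_m$. The $\alpha_i$ then define classes in $H^2_\theta(A)$. The ideal $(\Delta)$ becomes $(\sigma_1+\sigma_2+\sigma_3)$, so by \eqref{eq:product} their twisted triple product is $\pm\vp$, which is wild.
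\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop:cogroup}]
Fix $q$. By Lemma \ref{lem:tower}(1), the space $\B^qX_m$ is obtained, up to homotopy, by attaching $4$-cells to the simply connected space $\B^qK$, and the tower maps are zero on $H_4(\B^qX_m,\B^qK)$. By the relative Hurewicz theorem they are also zero on relative $\pi_4$. Hence each map $\B^qX_{m+1}\to\B^qX_m$ can be deformed into $\B^qK$, relative to $\B^qK$. It follows that the map from $\B^qK$ to the tower $\{\B^qX_m\}$ is a pro-isomorphism on all homotopy and homology groups.

Replace $\{\B^\bullet X_m\}$ by a levelwise equivalent tower $\{L_m^\bullet\}$ of levelwise fibrations, and let $L^\bullet$ be its limit. By the previous paragraph, $\B^\bullet K\to L^\bullet$ is a levelwise weak equivalence. The maps $f_m$ give a map $\B^\bullet\partial V\to L^\bullet$. Let $Y^\bullet$ be the homotopy pushout of
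\[
L^\bullet\longleftarrow\B^\bullet\partial V\longrightarrow\B^\bullet V .
\]
This is a simply connected cogroup. Its underlying space is obtained, up to homotopy, from $\Sigma K$ by attaching finitely many cells, of dimensions $5$, $6$ and $7$.

Define $Y_m^\bullet$ in the same way, with $L_m^\bullet$ in place of $L^\bullet$. Then $Y^\bullet$ maps to the tower $\{Y_m^\bullet\}$, which is equivalent to $\{\B^\bullet T_m\}$. By the Mayer--Vietoris sequence,
\[
\colim_m\APL(Y_m^q)\to\APL(Y^q)
\]
is a quasi-isomorphism for each $q$. With the functor $\A$ of Lemma \ref{lem:tot}, we obtain equivalences of cdgas
\[
\A(Y^\bullet)\simeq\colim_m\A(Y_m^\bullet)\simeq\colim_m\A(\B^\bullet T_m)\simeq\colim_m\APL(T_m).
\]
Thus $\A(Y^\bullet)$ is wild, by Lemmas \ref{lem:inv} and \ref{lem:tower}(2). If $Y^\bullet$ were equivalent to $\B^\bullet X$, then $\A(Y^\bullet)$ would be equivalent to $\APL(X)$, contradicting Proposition \ref{prop:space}.
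\end{proof}

\begin{rmk}
The first axiom of a twisted homotopical category in \cite{FH} makes every comonoid equivalent to a bar construction. By Theorem A, no theory built on the Chevalley--Eilenberg construction can satisfy this axiom for all connected $E_\infty$-coalgebras with finite-dimensional homology. By Theorem B, no theory built on the suspension can satisfy it for all simply connected finite cogroups. The cogroup $Y^\bullet$ is a homotopy pushout of three suspensions of connected finite complexes. So no class of cogroups satisfying the axiom can contain all such suspensions and be closed under homotopy pushouts.
\end{rmk}

\appendix

\section{Polynomial forms}\label{app}

\subsection{Local coefficients}

We use Sullivan's de Rham theorem in the following form \cite{Sullivan}, \cite[\S14]{Halperin}. For a simplicial set $X$ and a local system $\mathscr L$ of $\Bbbk$-vector spaces, the cohomology of the complex $\APL(X;\mathscr L)$ of polynomial forms with values in $\mathscr L$ is isomorphic to $H^*(X;\mathscr L)$. The isomorphism is natural in $X$ and $\mathscr L$, and takes products of forms to cup products.

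\begin{lem}\label{lem:derham}
Let $A=\APL(X;\Bbbk)$, let $\theta\in A^1$ be closed, and let $\nu$ be a nilpotent element of a finite-dimensional commutative $\Bbbk$-algebra $S$. Then
\[
H^*\big(A(S,\nu)\big)\cong H^*(X;\mathscr L),
\]
where $\mathscr L$ is a local system with stalk $S$ at each vertex, in which transport along an edge $c$ is multiplication by $\exp(\nu\int_c\theta)$. The isomorphism is natural and compatible with products.
\end{lem}

\begin{proof}
On each simplex $\theta=dh$ for a polynomial $h$. The $S$-valued polynomial solutions of $du=\nu\theta u$ on that simplex are the multiples of $e^{\nu h}$, and they form the local system $\mathscr L$. Multiplying forms by solutions gives an isomorphism of complexes $\APL(X;\mathscr L)\to A(S,\nu)$, which is natural and multiplicative. Now apply the de Rham theorem.
\end{proof}

\subsection{Cosimplicial spaces}

If $Y^\bullet$ is a cosimplicial space, then $\APL(Y^\bullet)$ is a simplicial cdga. Let $\A(Y^\bullet)$ be the direct sum total complex of its normalization. The shuffle product makes this a cdga. The filtration by simplicial degree is exhaustive and bounded below, so totalization preserves levelwise quasi-isomorphisms. It also commutes with sequential colimits.

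\begin{lem}\label{lem:tot}
The functor $\A$ takes levelwise weak equivalences to quasi-isomorphisms. For pointed spaces $X$ there is a natural quasi-isomorphism of cdgas $\A(\B^\bullet X)\to\APL(X)$.
\end{lem}

\begin{proof}
The first assertion follows from the remarks above. The inclusions $X\subset\B^qX$ give a surjection from $\APL(\B^\bullet X)$ to the constant simplicial cdga $\APL(X)$. The quotient $\B^qX/X$ is a wedge of suspensions of $X$ indexed by $[q]$. In simplicial degree $q$, the kernel therefore has cohomology
\[
\operatorname{Map}\big([q],\widetilde H^{*-1}(X;\Q)\big).
\]
For any vector space $W$, the simplicial vector space $q\mapsto\operatorname{Map}([q],W)$ is contractible. The spectral sequence of the filtration by simplicial degree now shows that the total complex of the kernel is acyclic.
\end{proof}

\end{document}
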